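\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}

\title{Partial associativity via barycentric subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cancellative partial operation on a finite set can be associative for a
positive proportion of triples without agreeing with a group operation on any
dense set of pairs. However, Gowers and Long proved that on some dense set of
pairs it is close to multiplication in a metric group, and that the same holds
for every partial Latin square with many octahedra. We give a short,
self-contained proof of their theorem. It uses dependent random choice once, and
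it replaces their repeated retriangulation of van Kampen diagrams by a single
barycentric subdivision. It also gives a better bound: for accuracy $1/b$ we
obtain density $(\e/2b)^{O(b)}$ as well as their $\e^{b^{25b}}$.
\end{abstract}

\section{Introduction}

The Balog--Szemer\'edi--Gowers theorem (see \cite{Go}) says that if a set of $n$
elements of an Abelian group contains at least $\e n^3$ solutions of $a+b=c+d$,
then it has a subset of size at least $(\e/2)^{O(1)}n$ whose sumset has size at
most $(2/\e)^{O(1)}n$. Thus, an identity that holds only occasionally is
accounted for by a large, highly structured piece. This paper is about a theorem
of Gowers and Long \cite{GL} that does something similar for the associative
law, where there is no ambient group to work in.

Let $\circ$ be a partially defined binary operation on a set $X$ of size $n$.
Call it \emph{cancellative} if it is injective in each variable separately, and
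call a triple $(x,y,z)$ \emph{associative} if $x\circ(y\circ z)$ and
$(x\circ y)\circ z$ are defined and equal. Levi showed that a cancellative
operation for which almost all triples are associative agrees almost everywhere
with a group operation (see \cite[Section 1]{GL}). When only a small positive
proportion are associative, there are examples of a different kind. Gowers and
Long obtained one by rounding products to a net in $\mathrm{SO}(3)$, and Green
\cite{Gr} proved that no dense part of it embeds in a group.

The correct conclusion therefore allows small errors. A \emph{metric group} is a
group with a bi-invariant metric $d$. We call a map into it \emph{1-separated}
if the images of distinct points are at distance at least $1$. The
\emph{density} of a subset of an $n\times n$ grid is its size divided by $n^2$.

\begin{theorem}[Gowers and Long]\label{assoc}
Let $\circ$ be a cancellative partial operation on a set $X$ of size $n$ with at
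least $\e n^3$ associative triples, and let $b$ be a positive integer. Then
there are a subset $A$ of the domain of $\circ$ of density at least
$\e^{b^{26b}}$, a metric group $G$, and 1-separated maps
$\phi,\psi,\omega:X\to G$ such that
$d(\phi(x)\psi(y),\omega(x\circ y))\le 1/b$ for all $(x,y)\in A$.
\end{theorem}

\subsection{Partial Latin squares, octahedra, and the main theorem}

Theorem \ref{assoc} follows from a more general result, in which the rows,
columns and entries of the multiplication table are not identified with one
another.

\begin{definition}
Let $X,Y,Z$ be sets of size $n$ and let $E\subset X\times Y$. A map
$\lambda:E\to Z$ is a \emph{partial Latin square} if it is injective in each
variable separately. An \emph{octahedron} is a tuple
$(x_1,x_2,y_1,y_2,x_1',x_2',y_1',y_2')$ such that $\lambda(x_i,y_j)$ and
$\lambda(x_i',y_j')$ are defined and equal for all $i,j\in\{1,2\}$. Repetitions
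are allowed.
\end{definition}

There are at most $n^5$ octahedra, and a group table has exactly that many. By
contrast, a random Latin square typically has $(4+o(1))n^4$ \cite{KSSS}. The
link with associativity is the following observation from \cite{GL}.

\begin{lemma}\label{assococt}
The table of a cancellative partial operation with at least $\e n^3$ associative
triples has at least $\e^4n^5$ octahedra.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and convexity, there are at least $\e^4n^5$
tuples $(y,x_1,x_2,z_1,z_2)$ for which all four triples $(x_i,y,z_j)$ are
associative. Each gives an octahedron
$(x_1,x_2,y\circ z_1,y\circ z_2,x_1\circ y,x_2\circ y,z_1,z_2)$, from which the
tuple can be recovered by cancellation.
\end{proof}

Here is the main theorem of \cite{GL}, with the bound that our proof gives.

\begin{theorem}\label{main}
Let $|X|=|Y|=|Z|=n$, let $E\subset X\times Y$, and let $\lambda:E\to Z$ be a
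partial Latin square with at least $\e n^5$ octahedra. For every positive
integer $b$ there are a set $A\subset E$ of density at least
\[
\max\Bigl\{\e^{b^{23}},\ \bigl(\e^{343}/16b\bigr)^{142b}\Bigr\},
\]
a metric group $G$, and 1-separated maps $\phi:X\to G$, $\psi:Y\to G$ and
$\omega:Z\to G$ such that $d(\phi(x)\psi(y),\omega(\lambda(x,y)))\le 1/b$ for
all $(x,y)\in A$.
\end{theorem}

The density in \cite[Theorem 1.9]{GL} is $\e^{b^{25b}}$, which is at most
$\e^{b^{23}}$. For $b\ge2$, Theorem \ref{assoc} follows from Lemma
\ref{assococt} and Theorem \ref{main}. For $b=1$ it is trivial: take the whole
domain of $\circ$, and any group of order $n$ with the discrete metric.

\subsection{Where the simplification comes from}

As far as we know, the proof in \cite{GL} is the only one in the literature, and
we keep its overall plan. The group is the free group on $X\cup Y\cup Z$, and
the distance between two words is measured by the number of relations
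$xy=\lambda(x,y)$ needed to turn one into the other. By van Kampen's lemma, the
task is to pass to a dense subset over which no small triangulated disc has a
boundary made of two edges with different labels. It is enough to arrange that
such discs join each label to boundedly many others. This in turn follows if
every disc can be refined in nearly the largest possible number of ways. All
these ideas are due to Gowers and Long.

Producing the refinements takes up most of Sections 2 to 5 of their paper. They
remove the interior vertices of a disc one at a time, and patch each hole with a
`dispersed ring decomposition'. To obtain enough patches they use three other
kinds of decomposition and two passes through a series of selection arguments.
Moreover, each vertex uses up another term of a nested sequence of subsets,
which is the source of the exponent $b^{25b}$.

We refine the whole disc at once. Above every vertex, edge and face we put a new
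labelled triangle, and we join these triangles in the pattern of the barycentric
subdivision. We call the result a lifting of the disc. A spanning tree gives an
upper bound for the number of liftings (Section \ref{sec:upper}). For the lower
bound, the point is that the constraints at an edge involve only the label of
that edge, and the constraints at a vertex involve no label of the disc at all.
A single random selection therefore deals with all small discs simultaneously
(Section \ref{sec:lower}).

The selection is a form of dependent random choice \cite{Go,FS}. Barycentric
subdivision was combined with dependent random choice, one dimension at a time,
by Long, Narayanan and Yap \cite{LNY} in order to find homeomorphs in dense
simplicial complexes, and Section \ref{sec:lower} is related to their argument.
Apart from elementary facts about plane graphs, the only result we quote in the
proof is van Kampen's lemma.

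\section{Counting configurations}

From now on we assume the hypotheses of Theorem \ref{main}. We take $X$, $Y$ and
$Z$ to be disjoint, and we call them \emph{classes} and their elements
\emph{letters}. Let $T$ be the set of triples $(x,y,\lambda(x,y))$ with
$(x,y)\in E$. We identify subsets of $E$ with subsets of $T$. Note that any two
entries of a triple in $T$ determine the third.

\begin{definition}
Let $S$ be a finite set of points, each of which has \emph{type} $1$, $2$ or
$3$. A \emph{configuration} on $S$ labels each pair of points of different types
with a letter, taken from $X$, $Y$ or $Z$ according as the types are $\{1,2\}$,
$\{2,3\}$ or $\{1,3\}$, in such a way that any three points of different types
receive a triple of $T$.
\end{definition}

The octahedra are exactly the configurations on a set with two points of each
type. Indeed, if the points are $u_1,u_2$, then $v,v'$, then $w_1,w_2$, we give
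the pairs $u_iv$, $vw_j$, $u_iv'$, $v'w_j$ and $u_iw_j$ the labels $x_i$, $y_j$,
$x_i'$, $y_j'$ and $\lambda(x_i,y_j)$.

We need two facts about configurations. The first will be used repeatedly.

\begin{lemma}\label{rigid}
Suppose that all three types occur in $S$. Let $\Gamma$ be a connected graph
with vertex set $S$ whose edges join points of different types. Then a
configuration on $S$ is determined by its labels on the edges of $\Gamma$. In
particular, there are at most $n^{|S|-1}$ configurations on $S$.
\end{lemma}

\begin{proof}
Some point has neighbours of two different types, since otherwise the types
would alternate along every path and only two would occur. So the configuration
is determined on some three points of different types.

Suppose that it is determined on a proper subset $S'$ containing all three
types. Let $pq$ be an edge of $\Gamma$ with $p\in S'$ and $q\notin S'$. For each
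$r\in S'$ of the remaining type, the triangle $pqr$ determines the label of
$qr$. Fix one such $r$. For each $p'\in S'$ of the same type as $p$, the
triangle $p'qr$ now determines the label of $p'q$. So the configuration is
determined on $S'\cup\{q\}$, and we continue by induction. For the last
assertion, take $\Gamma$ to be a tree.
\end{proof}

In particular, $\e\le1$. The second fact is a standard consequence of convexity.
We write $\alpha=\e^{343}$ throughout.

\begin{lemma}\label{holder}
A set with eight points of each type has at least $\alpha n^{23}$
configurations.
\end{lemma}

\begin{proof}
Write $c(p,q,r)n^{p+q+r+2}$ for the number of configurations on a set with
$p+1$, $q+1$ and $r+1$ points of the three types. Thus $c(1,1,1)\ge\e$. Let $C$
run over the configurations on a set with $1$, $q+1$ and $r+1$ points of the
three types. By Lemma \ref{rigid} there are at most $n^{q+r+2}$ of these. If $C$
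has $h(C)$ extensions to one further point of type $1$, then it has $h(C)^p$
extensions to $p$ further points of type $1$, since no constraint involves two
such points. By convexity,
\[
\sum_C h(C)^p\ge n^{-(p-1)(q+r+2)}\Bigl(\sum_C h(C)\Bigr)^p,
\]
which says that $c(p,q,r)\ge c(1,q,r)^p$. The same holds in the other two
coordinates, so $c(7,7,7)\ge c(1,1,1)^{343}$.
\end{proof}

\section{The lifted van Kampen picture}\label{sec:upper}

In this section we define the discs and their liftings, and prove an upper bound
for the number of liftings.

\subsection{Lifts and liftings}

By a \emph{simplex} we mean a set of one, two or three points of different
types, together with a configuration on it. It is specified by a type, a letter
or a triple of $T$, respectively. A \emph{frame} is a set of three points, one
of each type.

\begin{definition}
A \emph{lift} of a simplex $\sigma$ is a configuration $\mu$ on
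$\sigma\cup\Delta$ that extends the one on $\sigma$, where $\Delta$ is a new
frame. If $\sigma'\subset\sigma$, then $\mu|_{\sigma'}$ denotes the restriction
of $\mu$ to $\sigma'\cup\Delta$, which is a lift of $\sigma'$. Lifts
$\mu_1,\dots,\mu_k$ of $\sigma$ are \emph{compatible} if, when placed on
disjoint frames $\Delta_1,\dots,\Delta_k$, they have a common extension to a
configuration on $\sigma\cup\Delta_1\cup\dots\cup\Delta_k$.
\end{definition}

The names of the points play no role, so we may speak of the lifts of a type, of
a letter or of a triple. By Lemma \ref{rigid}, a lift of $\sigma$ is determined
by the triple on its frame and the label of any one specified pair of different
types joining the frame to $\sigma$. Hence each simplex has at most
\[
N=n^3
\]
lifts, and \emph{restriction is injective} on the lifts of a given simplex. The
same lemma shows that the common extension of compatible lifts is unique. For
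orientation, in a group table a lift just records the positions of three new
points relative to $\sigma$. In that case there are exactly $N$ lifts, and they
are all compatible.

\begin{definition}
A \emph{shape} is a closed disc divided into triangular faces, with the vertices
given types so that every face has one vertex of each type. Multiple edges are
allowed. We require the boundary to consist of exactly two edges, called the
first and the second. The \emph{area} is the number of faces.

A \emph{diagram over} $B\subset T$ is a shape whose edges are labelled with
letters of the appropriate classes so that every face receives a triple of $B$.
It \emph{joins} $a$ to $a'$ if these are the labels of its first and second
boundary edges.
\end{definition}

The two boundary edges have the same ends, so $a$ and $a'$ belong to the same
class. We regard the vertices, edges and faces of a diagram as its simplices,
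and use $\subset$ for incidence. Likewise, a single triple of $T$ is a labelled
triangle with seven simplices.

\begin{definition}
Let $D$ be a diagram or a single triple of $T$, with $M$ simplices. A
\emph{lifting} of $D$ is a choice of a lift $\mu_\sigma$ of each simplex
$\sigma$, on its own frame $\Delta_\sigma$, such that for every vertex $v$, edge
$e$ and face $f$ with $v\subset e\subset f$,
\begin{enumerate}
\item[(L1)] $\mu_e$ and $\mu_f|_e$ are compatible, and
\item[(L2)] $\mu_v$, $\mu_e|_v$ and $\mu_f|_v$ are compatible.
\end{enumerate}
We write $t(D)$ for the number of liftings of $D$ divided by $N^M$. Thus
$0\le t(D)\le1$.
\end{definition}

The octahedra enter the rest of the argument only through the next lemma.

\begin{lemma}\label{faces}
We have $\sum_{f\in T}t(f)\ge\alpha n^2$.
\end{lemma}

\begin{proof}
Divide the $24$ points of Lemma \ref{holder} into eight frames. Regard the first
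as a triangle, and assign the other seven to its seven simplices. A
configuration on the $24$ points then restricts to a triple $f\in T$ and a
lifting of $f$. By Lemma \ref{rigid}, these determine the configuration. Since
$n^{23}=n^2N^7$, the result follows.
\end{proof}

\subsection{The maximum number of liftings}

The following bound plays the role of \cite[Lemma 5.3]{GL}.

\begin{proposition}\label{upper}
Let $D_1,\dots,D_r$ be diagrams over $T$ with the same shape. Suppose that $D_j$
joins $a$ to $a_j$, and that $a_1,\dots,a_r$ are distinct. Then
$\sum_jt(D_j)\le1$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the barycentric subdivision of the shape. Its $M$ vertices are
the simplices of the shape, its edges are the pairs $\sigma\subsetneq\tau$, and
its triangles are the chains $v\subset e\subset f$.

Take a lifting of one of the $D_j$. For each edge $\sigma\subsetneq\tau$ of
$\Sigma$, the lifts $\mu_\sigma$ and $\mu_\tau|_\sigma$ are compatible. Let
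$O_{\sigma\tau}$ be the restriction of their common extension to
$\Delta_\sigma\cup\Delta_\tau$. These octahedra have two properties.
\begin{enumerate}
\item[(i)] Given $O_{\sigma\tau}$, each of $\mu_\sigma$ and $\mu_\tau|_\sigma$
determines the other.
\item[(ii)] If $v\subset e\subset f$, then any two of $O_{ve}$, $O_{vf}$ and
$O_{ef}$ determine the third.
\end{enumerate}
Property (i) is Lemma \ref{rigid} applied to
$\sigma\cup\Delta_\sigma\cup\Delta_\tau$. For (ii), note that all three
octahedra are restrictions of the configuration on
$v\cup\Delta_v\cup\Delta_e\cup\Delta_f$ given by (L2), because common extensions
are unique. (For $O_{ef}$, compare the two common extensions of $\mu_e|_v$ and
$\mu_f|_v$ that come from (L1) and (L2).) Now apply Lemma \ref{rigid} to
$\Delta_v\cup\Delta_e\cup\Delta_f$.

Let $u$ and $w$ be the boundary vertices of the shape, and fix a spanning tree
of $\Sigma$. Define the \emph{code} of a lifting to consist of
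\begin{itemize}
\item the triple on each frame $\Delta_\sigma$;
\item for each edge $\sigma\tau$ of the tree, the label in $O_{\sigma\tau}$ of
one specified pair joining $\Delta_\sigma$ to $\Delta_\tau$;
\item the label in $\mu_u$ of one specified pair joining $u$ to $\Delta_u$.
\end{itemize}
There are at most $n^{2M}\cdot n^{M-1}\cdot n=N^M$ codes. So it is enough to
show that the code determines both $j$ and the lifting.

By Lemma \ref{rigid}, the code determines $\mu_u$ and the octahedra on the edges
of the tree. We claim that it determines all the octahedra. Given two liftings
with the same code, let $U$ be the set of edges of $\Sigma$ at which their
octahedra differ. By (ii), no triangle of $\Sigma$ has exactly one side in $U$.
Therefore, in the planar dual of $\Sigma$, the edges dual to $U$ form a subgraph
in which only the outer vertex can have degree $1$. If $U$ is non-empty, then
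this subgraph contains a cycle, since a forest with an edge has at least two
leaves. That cycle separates the vertices of $\Sigma$, so it crosses an edge of
the spanning tree. But no edge of the tree is in $U$, so the claim is proved.

Let $e$ and $e'$ be the first and second boundary edges. By (i), $\mu_u$
determines $\mu_e|_u$. Since $e$ is known to have label $a$, this determines
$\mu_e$, hence $\mu_e|_w$, and hence $\mu_w$. By (i) again, $\mu_u$ and $\mu_w$
determine $\mu_{e'}|_u$ and $\mu_{e'}|_w$. By Lemma \ref{rigid}, these two
determine the whole configuration on $e'\cup\Delta_{e'}$, including the label
$a_j$ of $e'$. Thus $j$ is determined.

All the labels of the diagram are now known. By (i) and the injectivity of
restriction, the lifts at the two ends of any edge of $\Sigma$ determine each
other. Since $\mu_u$ is known and $\Sigma$ is connected, the lifting is
determined.
\end{proof}

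\section{Obtaining many liftings}\label{sec:lower}

We now pass to a dense subset of $T$ over which \emph{every} small diagram has
many liftings. Fix $b\ge2$ and set $\theta=\alpha/16b$.

\begin{proposition}\label{lower}
There is a set $B\subset T$ with $|B|\ge\theta n^2$ such that
$t(D)\ge\theta^{44b}$ for every diagram $D$ over $B$ of area less than $b$.
\end{proposition}

The idea is to fix a reference lift for every type and every letter, and to keep
the triples that have many lifts agreeing with the references. In any diagram
made from those triples, we can then lift the faces at random and use the
references everywhere else. We shall show that the references can usually be
replaced by many other lifts, first on the edges and then on the vertices.

\begin{proof}
\emph{Choosing the subset.} For each type or letter $s$, independently choose a
\emph{reference} $\rho_s$, which equals each lift of $s$ with probability $1/N$
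and is undefined with the remaining probability. Any assertion of compatibility
that involves an undefined reference counts as false.

We define \emph{environments} of $s$, which describe what can surround a vertex
or an edge in a lifting.
\begin{itemize}
\item Let $s$ be a type and let $3\le k\le 2b$. An environment of size $k$ is a
sequence $\nu_1,\dots,\nu_k$ of lifts of $s$, arranged in that order either as a
path or as a cycle. A lift $\mu$ of $s$ \emph{fits} it if $\mu,\nu_p,\nu_q$ are
compatible whenever $p$ and $q$ are adjacent. Its \emph{threshold} is
$\gamma=\theta^{5k}$.
\item Let $s$ be a letter and let $k\in\{1,2\}$. An environment of size $k$ is a
sequence $\nu_1,\dots,\nu_k$ of lifts of $s$. A lift $\mu$ of $s$ \emph{fits} it
if, for every $p$, the lifts $\mu$ and $\nu_p$ are compatible, and so are
$\rho_i,\mu|_i,\nu_p|_i$ for each of the two end types $i$ of $s$. Its
\emph{threshold} is $\gamma=\theta^4$.
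\end{itemize}
In both cases $s$ has at most $2N^k$ environments of size $k$. Call an
environment \emph{poor} if fewer than $\gamma N$ lifts fit it. Call $\rho_s$
\emph{reliable} if, for every permitted $k$, it fits at most
$2\gamma N^k/\theta$ poor environments of size $k$.

A given poor environment is fitted by $\rho_s$ with probability less than
$\gamma$. (When $s$ is a letter, we first condition on the references of the
three types.) By Markov's inequality and a union bound over $k$, the probability
that $\rho_s$ is unreliable is at most $2b\theta$.

A triple $f\in T$ has six references, one for each of its letters and one for
each type. Call a lift of $f$ \emph{admissible} if it forms a lifting of $f$
together with these six, and let $p(f)N$ be the number of admissible lifts. The
references are independent, so $\E\,p(f)=t(f)$. Let $B$ be the set of $f$ such
that $p(f)\ge\theta$ and all six references of $f$ are reliable. If $R(f)$ is
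the number of unreliable references of $f$, then
$1_B(f)\ge p(f)-\theta-R(f)$. Lemma \ref{faces} therefore gives
\[
\E|B|\ge(\alpha-\theta-12b\theta)n^2\ge\theta n^2.
\]
Fix references for which $|B|\ge\theta n^2$.

\medskip\noindent
\emph{Lifting a diagram.} Let $D$ be a diagram over $B$ with $m<b$ faces.
Counting sides shows that it has $3m/2+1$ edges, so $m\ge2$, and by Euler's
formula it has $m/2+2$ vertices. Both numbers are at most $2m$. We build a
random lifting in three rounds, making the choices within each round
independently.

\begin{enumerate}
\item For each face $f$, choose $\mu_f$ uniformly from the admissible lifts.
There are at least $\theta N$ of these.

\item Let $e$ be an edge with label $a$. The lifts $\mu_f|_e$, for the one or
two faces $f$ containing $e$, form an environment of $a$. By admissibility,
$\rho_a$ fits it. If some edge has a poor environment, then stop. Otherwise,
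choose each $\mu_e$ uniformly from the lifts that fit its environment.

\item Let $v$ be a vertex of type $i$, and let $k_v$ be the number of edges and
faces containing it, so $3\le k_v\le 2m+1\le 2b$. In their order around $v$
these edges and faces alternate, forming a path if $v$ is on the boundary and a
cycle otherwise. The restrictions of their lifts to $v$ form an environment of
$i$. By the choices in the second round, $\rho_i$ fits it. If some vertex has a
poor environment, then stop. Otherwise, choose each $\mu_v$ uniformly from the
lifts that fit its environment.
\end{enumerate}

If we do not stop, then the second round gives (L1) and the third gives (L2), so
we have a lifting of $D$.

Let us bound the probability of stopping. Since restriction is injective, an
edge receives any given environment of size $k$ with probability at most
$(\theta N)^{-k}$. The reference of its label is reliable and $k\le2$, so its
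environment is poor with probability at most
\[
2\theta^3N^k(\theta N)^{-k}\le2\theta.
\]
Similarly, in the first two rounds each lift takes any given value with
probability at most $(\theta^4N)^{-1}$, conditionally on the earlier choices. So
the probability that we reach the third round and $v$ has a given environment of
size $k=k_v$ is at most $(\theta^4N)^{-k}$. By reliability, the probability that
we reach the third round and $v$ has a poor environment is at most
\[
2\theta^{5k-1}N^k(\theta^4N)^{-k}\le2\theta.
\]
There are fewer than $4b$ edges and vertices, so we stop with probability at
most $8b\theta\le1/2$.

Finally, $\sum_vk_v\le7m$, since each edge has two vertices and each face has
three. Multiplying the bounds for the individual choices, we find that any one
lifting is produced with probability at most $\theta^{-W}N^{-M}$, where $M$ is
the number of simplices and
\[
W=m+4\cdot2m+5\cdot7m=44m.
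\]
It follows that $t(D)\ge\theta^{44m}/2\ge\theta^{44b}$.
\end{proof}

The density in Theorem \ref{main} tends to $1$ as $\e$ tends to $1$, so in that
range we cannot afford to lose constant factors. However, no selection is then
needed.

\begin{lemma}\label{nearone}
There is a set $B'\subset T$ with $|B'|\ge(1-3b(1-\alpha))n^2$ such that
$t(D)\ge2/3$ for every diagram $D$ over $B'$ of area less than $b$.
\end{lemma}

\begin{proof}
Let $B'=\{f\in T:t(f)\ge1-1/(3b)\}$. Regard $t$ as a function on $X\times Y$
that is zero outside $E$. By Lemma \ref{faces} the mean of $1-t$ is at most
$1-\alpha$, so Markov's inequality gives the bound on $|B'|$. Now choose lifts
of the simplices of $D$ independently, each lift having probability $1/N$ as
above. We obtain a lifting of $D$ if and only if we obtain a lifting of each of
its faces. By a union bound, this has probability at least $2/3$.
\end{proof}

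\section{Obtaining the metric group}

Call a set $A\subset T$ \emph{$b$-separating} if no diagram over $A$ of area
less than $b$ joins two distinct letters. We first find a dense $b$-separating
set by comparing our upper and lower bounds. We then turn it into a metric
group. In both steps we follow \cite{GL}.

\begin{proposition}\label{separating}
For $b\ge2$ there is a $b$-separating set of density at least
$\max\{\theta^{142b},\,1-3b(1-\alpha)\}$.
\end{proposition}

\begin{proof}
A shape of area $m$ is determined by the order of its boundary edges and by
three partial matchings of its faces, which say how the sides of each class are
glued. So there are at most $\sum_{m<b}2m^{3m}\le b^{3b}$ shapes of area less
than $b$.

Let $B$ be given by Proposition \ref{lower}. Form a graph on the letters in
which two distinct letters are adjacent if some diagram over $B$ of area less
than $b$ joins them. By Propositions \ref{upper} and \ref{lower}, each shape
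contributes at most $\theta^{-44b}$ neighbours to any given letter. So the
maximum degree is at most $b^{3b}\theta^{-44b}\le\theta^{-47b}-1$, and the graph
has a proper colouring with at most $\theta^{-47b}$ colours. Partition the
triples of $B$ according to the colours of their three entries, and let $A$ be
the largest part. Then $|A|\ge\theta^{141b}|B|\ge\theta^{142b}n^2$. The two
boundary labels of a diagram over $A$ lie in the same class, so they have the
same colour. If the area is less than $b$, they must therefore be equal.

For the other bound, we show that the set $B'$ of Lemma \ref{nearone} is itself
$b$-separating. Suppose that a diagram $D$ over $B'$ of area less than $b$ joins
$a$ to $a'\ne a$. Take a triple $(x,y,z)\in B'$ that contains $a$, and relabel
every edge of $D$ with $x$, $y$ or $z$ according to its class. This gives a
diagram $D'$ over $B'$ of the same shape that joins $a$ to $a$. But then
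$t(D)+t(D')\ge4/3$, contradicting Proposition \ref{upper}.
\end{proof}

We use van Kampen's lemma in the following form \cite[Chapter V, \S1]{LS}.
Suppose that we are given a set of cyclically reduced words, called relators, in
a free group. Suppose also that a non-empty reduced word $g$ is a product of $m$
conjugates of relators and their inverses. Then there is a finite, connected and
simply connected planar $2$-complex with at most $m$ faces, whose edges are
directed and labelled with generators, such that the boundary of each face reads
a relator or its inverse and the outer boundary reads $g$.

\begin{proposition}\label{metric}
Let $b\ge1$ and let $A\subset T$ be $b$-separating. Then there are a metric
group $G$ and 1-separated maps $\phi,\psi,\omega$ from $X,Y,Z$ to $G$ such that
$d(\phi(x)\psi(y),\omega(z))\le1/b$ for all $(x,y,z)\in A$.
\end{proposition}

\begin{proof}
Let $G$ be the free group on the letters, and let $\phi,\psi,\omega$ be the
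inclusions. Take as relators the words $xyz^{-1}$ with $(x,y,z)\in A$. For
$g\in G$, let $|g|$ be the least number of conjugates of relators and their
inverses whose product is $g$, or $\infty$ if there is no such product. This
function is subadditive, is invariant under inversion and conjugation, and
vanishes only at the identity. Therefore
\[
d(g,h)=\min\{1,\,|gh^{-1}|/b\}
\]
is a bi-invariant metric, and $d(xy,z)\le1/b$ for $(x,y,z)\in A$.

Suppose that $d(a,a')<1$ for distinct letters $a,a'$ of the same class. Then van
Kampen's lemma gives a complex with fewer than $b$ faces whose outer boundary
reads $aa'^{-1}$. We check that it is a diagram in our sense. Its two boundary
edges are distinct, since their labels differ. The homomorphism $G\to\mathbb Z$
that sends the letters of $X\cup Y$ to $1$ and those of $Z$ to $2$ vanishes on
the relators. By simple connectivity it vanishes on the word read along any
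closed path, so no edge is a loop. Hence the outer boundary is a simple closed
curve, and the complex is a disc.

Give the tail and head of an edge the types $(1,2)$, $(2,3)$ or $(1,3)$,
according as its label is in $X$, $Y$ or $Z$. At each corner of a face, the two
sides assign the same type to that corner. By going round a vertex, we see that
its type is well defined. We therefore have a diagram over $A$ of area less than
$b$ that joins $a$ to $a'$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{metric}, it is enough to find a $b$-separating set of the
stated density.

If $b=1$, then $T$ itself is $b$-separating. By Lemma \ref{rigid}, an octahedron
is determined by two triangles that meet in one point, together with one label
at the sixth point. So $\e n^5\le|T|^2n$, and $T$ has density at least
$\e^{1/2}\ge\e$, which is enough.

If $b\ge2$, then take the set given by Proposition \ref{separating}. Its density
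is at least $\theta^{142b}=(\e^{343}/16b)^{142b}$, and it remains to show that
it is also at least $\e^{b^{23}}$. We use the inequality
$\alpha\le\exp(-(1-\alpha))$. If $1-\alpha\le1/(6b)$, then
\[
1-3b(1-\alpha)\ge\exp(-6b(1-\alpha))\ge\alpha^{6b}.
\]
Otherwise $\alpha^{6b}\le\exp(-1)$. Since $\log(16b)\le2b$, this gives
$1/(16b)\ge\alpha^{12b^2}$, so $\theta\ge\alpha^{13b^2}$ and
$\theta^{142b}\ge\alpha^{1846b^3}$. In either case the density is at least
$\e^{343\cdot1846\,b^3}$, and $343\cdot1846\,b^3\le2^{20}b^3\le b^{23}$.
\end{proof}

\section{Concluding remarks}

A failure of one of the quadrangle conditions of \cite{GL} is an octahedron that
has been slit along an edge. In our terms, it is a diagram of area $8$ joining
two distinct letters. So the case $b=9$ of Proposition \ref{separating} also
recovers \cite[Theorem 1.11]{GL}, which provides a dense subset satisfying all
three conditions. The first appendix of \cite{GL} deduces from the main theorem
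that large parts of the three images lie close to translates of a rough
approximate group. That deduction can be applied unchanged to Theorem
\ref{main}. For more on the structure of such sets, see \cite{HR}.

For fixed $\e$, our bound on the density is $b^{-O(b)}$. Green's theorem
\cite{Gr} shows that the error $1/b$ cannot be replaced by zero, but we do not
know the true dependence on $b$. Our argument loses a factor for every simplex
of a diagram, so a bound that is polynomial in $1/b$ would seem to need a new
idea.

\begin{thebibliography}{9}

\bibitem{FS} J. Fox and B. Sudakov, \emph{Dependent random choice}, Random
Structures Algorithms \textbf{38} (2011), 68--99.

\bibitem{Go} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom.
Funct. Anal. \textbf{11} (2001), 465--588.

\bibitem{GL} W. T. Gowers and J. Long, \emph{Partial associativity and rough
approximate groups}, Geom. Funct. Anal. \textbf{30} (2020), 1583--1647;
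arXiv:1904.08732.

\bibitem{Gr} B. Green, \emph{On a conjecture of Gowers and Long},
arXiv:1911.11866.

\bibitem{HR} E. Hrushovski and A. Rodr\'iguez Fanlo, \emph{On metric approximate
subgroups}, arXiv:2209.01262.

\bibitem{KSSS} M. Kwan, A. Sah, M. Sawhney and M. Simkin, \emph{Substructures in
Latin squares}, arXiv:2202.05088.

\bibitem{LNY} J. Long, B. Narayanan and C. Yap, \emph{Simplicial homeomorphs and
trace-bounded hypergraphs}, Discrete Analysis 2022:6; arXiv:2011.08167.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory},
Springer, 1977.

\end{thebibliography}

\end{document}
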